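\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cS}{\overline S}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\Int}{int}

\title{Which Carnot groups contain unextendable\\ intrinsic Lipschitz curves?}
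\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph*{Abstract}
We determine the Carnot groups that contain an intrinsic Lipschitz curve of positive $\mathcal H^1$-measure meeting every connected one, over the same direction, in a negligible set. They are exactly the groups with an Engel-type quotient. In all other groups every intrinsic Lipschitz curve extends. This also settles in every step a question of Le Donne and Moisala on semigenerated groups.

For a single direction we prove the same alternative, with an algebraic criterion, in rank 2 and in step at most 10. The bound is sharp: the alternative fails in a group of step 11.

\paragraph*{Keywords} Intrinsic Lipschitz graphs, Lipschitz extension, Carnot groups, Engel-type algebras, semigroups

\paragraph*{MSC (2020)} 53C17, 22E25, 28A75, 26A16, 93B05.

\section{Introduction}

Much of the Euclidean theory of rectifiable sets relies on extending Lipschitz graphs. In Carnot groups their role is played by the intrinsic Lipschitz graphs of Franchi, Serapioni and Serra Cassano, see \cite{FS}. These are known to extend when the target subgroup is horizontal \cite[Theorem 1.5]{Vi}, and when the domain is a horizontal subgroup of a Heisenberg group \cite[Theorem 1.2]{DF}. Antonelli and Merlo \cite{AM} showed that extension can fail badly already for curves. The aim of this paper is to find out where it does.

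Let $\G$ be a Carnot group with Lie algebra $\fg=V_1\oplus\dots\oplus V_s$ and a scalar product on $V_1$. A \emph{direction} is a unit vector $e\in V_1$. We put
\[
P:=V_1\cap e^\perp,\qquad \fv:=P\oplus V_2\oplus\dots\oplus V_s,\qquad \mathfrak N(e):=\exp(\R e),\qquad \mathbb V(e):=\exp(\fv).
\]
We call $e$ \emph{tame} if every intrinsic Lipschitz map from a subset of $\mathfrak N(e)$ to $\mathbb V(e)$ has an intrinsic Lipschitz extension to $\mathfrak N(e)$. We call $e$ \emph{wild} if there are a compact set $K\subseteq\mathfrak N(e)$ and an intrinsic Lipschitz map $\varphi:K\to\mathbb V(e)$ such that
\[
\mathcal H^1(\graph\varphi)>0\qquad\text{and}\qquad \mathcal H^1(\graph\varphi\cap\graph\widetilde\varphi)=0
\]
for every intrinsic Lipschitz $\widetilde\varphi$ defined on an open subset of $\mathfrak N(e)$. A wild direction is not tame. The main theorem of \cite{AM} says that every direction is wild in the free group $\mathbb F_{2,3}$ of rank 2 and step 3. The same paper finds one wild direction in the Engel group.

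For $n,k\geq1$ let $\fe_{n,k}$ be the stratified algebra of step $2k+1$ with basis $X$, $Y_i^j$, $Z$, where $1\le i\le n$ and $1\le j\le 2k$, whose nonzero brackets are
\[
[X,Y_i^j]=Y_i^{j+1}\quad(j<2k),\qquad [Y_i^j,Y_i^{2k+1-j}]=(-1)^jZ.
\]
Its first layer is spanned by $X,Y^1_1,\dots,Y^1_n$. The algebras $\fe_{n,1}$ are the \emph{Engel-type algebras} of Le Donne and Moisala \cite{LDM}, and $\fe_{1,1}$ is the Engel algebra. As in \cite{LDM}, $\fg$ is \emph{semigenerated} if, for every half-space $W\subseteq V_1$, the closed semigroup generated by $\exp(W)$ contains $[\G,\G]$. A \emph{quotient map} is a surjective homomorphism preserving the layers.

\begin{theorem}\label{thm:A}
For a Carnot group $\G$ of any rank and step, the following are equivalent.
\begin{itemize}
\item[(i)] Every direction is tame.
\item[(ii)] No direction is wild.
\item[(iii)] None of the algebras $\fe_{n,1}$ is a quotient of $\fg$.
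\item[(iv)] $\fg$ is semigenerated.
\end{itemize}
\end{theorem}

In particular these properties depend only on the step-3 quotient of $\G$. The equivalence of (iii) and (iv) was proved for $s\le3$ in \cite[Theorem 1.2]{LDM}, where the case of higher step was left open. By \cite[Corollary 2.31]{BLD}, (iv) holds exactly when all sets of constant horizontal normal are vertical half-spaces, so Theorem~\ref{thm:A} characterizes that property as well.

It is natural to ask whether each single direction is either tame or wild. The answer depends on the step.

\begin{theorem}\label{thm:B}
Let $\G$ have rank $2$ or step at most $10$, and let $e$ be a direction. The following are equivalent.
\begin{itemize}
\item[(i)] $e$ is not tame.
\item[(ii)] $e$ is wild.
\item[(iii)] For some $n,k$ there is a quotient map $\pi:\fg\to\fe_{n,k}$ with $\pi(P)=\Span\{Y_1^1,\dots,Y_n^1\}$.
\end{itemize}
In rank $2$ these conditions hold if and only if $\mathbb V(e)$ is not abelian.
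\end{theorem}

\begin{theorem}\label{thm:C}
There is a Carnot group of rank $5$ and step $11$ with a direction that is neither tame nor wild.
\end{theorem}

Theorem~\ref{thm:B} contains the main theorem of \cite{AM}. For an arbitrary group and direction, Theorem~\ref{thm:crit} characterizes tameness and wildness in terms of a semigroup. It also shows that in a wild direction $\graph\varphi$ can be chosen to meet each connected graph in at most one point, as in the examples of \cite{AM}. Outside the range of Theorem~\ref{thm:B} we do not give an algebraic criterion for a single direction.

A parallel theory exists for $C^1$ horizontal curves. Juillet and Sigalotti \cite{JS} characterized the Whitney extension property by pliability. Speight and Zimmerman \cite{SZ1,SZ2} recently constructed Lipschitz curves that are purely unrectifiable by $C^1$ horizontal curves in all free groups of rank at least 2 and step at least 3. Those results do not address the directions considered here, since an intrinsic Lipschitz graph may turn abruptly by any angle within a half-space.

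Let us outline the proofs. Let $S$ be the semigroup of increments of connected intrinsic Lipschitz graphs. Filling gaps one at a time, as in \cite{JS}, shows that $e$ is tame exactly when $S$ is a half-space. A Cantor construction modelled on \cite{AM}, but needing no formula for $S$, shows that $e$ is wild exactly when $\partial S$ contains a horizontal ray transversal to $P$. We then study the largest subalgebra whose exponential lies in $\cS$, following \cite{JK,LDM}. The new tool is Lemma~\ref{lem:convex}, which extends a lemma of \cite[Section 2.1]{LDM} from one squared bracket to sums of them. The brackets that define $\fe_{n,k}$ are familiar in control theory as quadratic obstructions to local controllability, see \cite{BM,Gh}. Theorems~\ref{thm:B} and~\ref{thm:C} say that they are the only obstructions to our problem up to step 10, and not beyond.

\section{Preliminaries}

We write $0$ for the identity of $\G$, $\delta_r$ for the dilations, $d$ for the Carnot--Carath\'eodory distance, and $\|g\|:=d(0,g)$. Fix a direction $e$. Let $\tau:\G\to\R$ be the $1$-Lipschitz homomorphism with kernel $\mathbb V(e)$ and $\tau(\exp e)=1$. We put
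\[
D:=\ad_e,\qquad Q(\xi,\eta):=[\xi,[\eta,e]],\qquad Q(\xi):=Q(\xi,\xi),
\]
and $\mathfrak a_j:=\mathfrak a\cap V_j$ for a graded subspace $\mathfrak a$.

Since $V_1$ generates $\fg$, the ideal $\fv$ is the smallest subspace that contains $P$ and is stable under $D$ and $\ad P$. Hence
\begin{equation}\label{eq:layers}
\fv_{j+1}=[P,\fv_j]+D\fv_j,\qquad \fv_j=D^{j-1}P+[\fv,\fv]_j,\qquad [\fv,\fv]_{j+1}=[P,\fv_j]+D[\fv,\fv]_j.
\end{equation}
For the last identity, note that the $\xi\in\fv$ with $[\xi,\fv]\subseteq[P,\fv]+D[\fv,\fv]$ form such a subspace, by the Jacobi identity. We also use the Leibniz formula
\begin{equation}\label{eq:leibniz}
[\eta,D^j\xi]=\sum_{i=0}^j(-1)^i\binom ji D^{j-i}[D^i\eta,\xi].
\end{equation}

\begin{definition}[Sections]
A \emph{section} over $B\subseteq\R$ is a map $\Phi:B\to\G$ with $\tau(\Phi(t))=t$. Identifying $\mathfrak N(e)$ with $\R$, sections are the graph maps $\Phi(t)=\exp(te)\varphi(t)$ of maps $\varphi:B\to\mathbb V(e)$. Following \cite{FS}, $\varphi$ is \emph{intrinsic Lipschitz} if for some $L$
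\[
\|\exp((t-t')e)\,\Phi(t)^{-1}\Phi(t')\|\le L|t-t'|\qquad\text{for all }t,t'\in B.
\]
By the triangle inequality this holds if and only if $\Phi$ is Lipschitz.
\end{definition}

A Lipschitz section is biLipschitz, so $\mathcal H^1$ on its image is comparable to Lebesgue measure. The Lipschitz sections over an interval are the horizontal curves with velocity $e+u(t)$, where $u$ is bounded and $P$-valued, normalized so that $\tau(\Phi(t))=t$.

\begin{definition}[The semigroup]
For $M\ge2$ let $S_M$ be the set of endpoints $\Phi(T)$ of the $M$-Lipschitz sections $\Phi:[0,T]\to\G$ with $T>0$ and $\Phi(0)=0$. Put $S:=\bigcup_MS_M$ and $\Sigma:=\Int\cS$.
\end{definition}

All these sets are semigroups invariant under dilations, and $\Sigma\cS\subseteq\Sigma$. Approximating $u$ by step functions shows that $\cS$ is the closed semigroup generated by $\exp\{v\in V_1:\langle v,e\rangle\ge0\}$.

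\begin{lemma}\label{lem:int}
$\Sigma=\bigcup_M\Int S_M$. In particular every compact subset of $\Sigma$ lies in some $S_M$.
\end{lemma}

\begin{proof}
The vectors $e+Y$ with $Y\in P$ and $|Y|\le1$ generate $\fg$. By Krener's theorem \cite[Theorem 8.1]{AS}, the set $U:=\Int S_2$ is therefore nonempty. By dilation, $0\in\overline U$. If $g\in\Sigma$, the open set $gU^{-1}$ meets $\Sigma$, so it contains a point $g'$ of some $S_M$. Then $g\in g'U\subseteq\Int S_M$.
\end{proof}

\begin{lemma}\label{lem:interp}
Let $\Phi$ be a section over $B$ such that $\Phi(t)^{-1}\Phi(t')\in S_M$ for all $t<t'$ in $B$. Then $\Phi$ extends to an $M$-Lipschitz section over $\R$.
\end{lemma}

\begin{proof}
If $B$ is finite, concatenate the curves given by the definition of $S_M$ and add two half-lines with velocity $e$. In general $\Phi$ is $M$-Lipschitz. Exhaust a countable dense subset of $B$ by finite sets and apply the Arzel\`a--Ascoli theorem.
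\end{proof}

\begin{definition}[Wedge and edge]
We put
\[
\fw:=\{\xi\in\fg:\exp(t\xi)\in\cS\text{ for all }t\ge0\},\qquad \fh:=\fw\cap(-\fw),\qquad \fn:=\{\xi\in\fh:D\xi\in\fh\},
\]
and $\fh^{(j)}:=\fh+D\fh+\dots+D^j\fh$.
\end{definition}

We recall from \cite[Section 2.1]{LDM} that $\fw$ is a closed convex cone, $\fh$ is a graded subalgebra, and $\Ad_h\fw=\fw$ for $h\in\exp\fh$. Clearly $e\in\fw$, $P\subseteq\fh\subseteq\fv$, and $\fn$ is a graded subalgebra. If $\fn=\fh$, then $\fh$ is stable under $D$ and $\ad P$, and so $\fh=\fv$.

\begin{remark}\label{rem:mono}
Suppose that $\fg$ is represented by complete vector fields on $\R^N$, so that $\G$ acts on $\R^N$ on the right. Let $w$ be a smooth function with $ew\ge0$ and $Yw=0$ for all $Y\in P$. For a Lipschitz section $\Phi$, the curve $p\cdot\Phi(t)$ is an integral curve of $e+u(t)$. Hence $w(p\cdot g)\ge w(p)$ for all $p\in\R^N$ and $g\in\cS$.
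\end{remark}

\section{Construction of an unextendable fragment along a boundary line}

\begin{proposition}\label{prop:cantor}
Let $v\in e+P$ satisfy $\exp v\notin\Sigma$, and let $0<\varepsilon<1$. There are a compact set $K\subseteq[0,1]$ of measure at least $1-\varepsilon$ and a section $\Phi:K\to\G$ such that, for all $t<t'$ in $K$,
\begin{equation}\label{eq:pair}
\Phi(t)^{-1}\Phi(t')\notin\cS,\qquad d\big(\Phi(t)^{-1}\Phi(t'),\exp((t'-t)v)\big)<\varepsilon(t'-t).
\end{equation}
\end{proposition}

\begin{proof}
Let $K_0:=[0,1]$. Obtain $K_j$ from $K_{j-1}$ by removing from each component a concentric open interval of relative length $2^{-j}\varepsilon$, and put $K:=\bigcap_jK_j$. Let $E_j$ be the compact set of pairs $(t,t')$ lying in the left and right part, respectively, of one component of $K_{j-1}$. Every pair $t<t'$ in $K$ belongs to some $E_j$.

We construct sections $\Phi_j$ over $K_j$ and numbers $\rho_j>0$, with $\Phi_j$ a left translate of $\exp(tv)$ on each component. Start with $\Phi_0(t):=\exp(tv)$ and $\rho_0:=1$. Let $[a,b]$ be a component of $K_{j-1}$. Since $\exp((b-a)v)\notin\Sigma$, there are points $q\notin\cS$ arbitrarily close to it, and after a dilation we may assume $\tau(q)=b-a$. Set $\Phi_j:=\Phi_{j-1}$ on the left part of $[a,b]$, and
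\[
\Phi_j(t'):=\Phi_{j-1}(a)\,q\,\exp((t'-b)v)
\]
on the right part. For $t$ in the left part and $t'$ in the right part,
\[
q=\exp((t-a)v)\cdot\Phi_j(t)^{-1}\Phi_j(t')\cdot\exp((b-t')v).
\]
Since $\cS$ is a semigroup, $\Phi_j(t)^{-1}\Phi_j(t')\notin\cS$.

As $q\to\exp((b-a)v)$, the map $\Phi_j$ tends uniformly to $\Phi_{j-1}$. So we can choose the points $q$ in such a way that $\Phi_j$ satisfies \eqref{eq:pair} on $E_j$ and $\sup_{K_j}d(\Phi_j,\Phi_{j-1})\le2^{-j}\min_{i<j}\rho_i$. Both conditions in \eqref{eq:pair} are open and $E_j$ is compact. Hence there is $\rho_j>0$ such that every map on $K$ within uniform distance $\rho_j$ of $\Phi_j$ satisfies \eqref{eq:pair} on $E_j\cap K^2$. The limit $\Phi:=\lim_j\Phi_j|_K$ is within $\rho_j$ of $\Phi_j$ for every $j$.
\end{proof}

\begin{theorem}\label{thm:crit}
Let $e$ be a direction in an arbitrary Carnot group.
\begin{itemize}
\item[(i)] $e$ is tame if and only if $\fh=\fv$. In that case $S=\{\tau>0\}$.
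\item[(ii)] If $\exp v\notin\Sigma$ for some $v\in e+P$, then $e$ is wild. Moreover $\graph\varphi$ can be chosen to meet every intrinsic Lipschitz graph over an interval in at most one point.
\item[(iii)] If $\exp(e+P)\subseteq\Sigma$, then every intrinsic Lipschitz graph over a subset of $\mathfrak N(e)$ is covered, up to an $\mathcal H^1$-null set, by countably many entire ones. In particular $e$ is not wild.
\end{itemize}
\end{theorem}

\begin{proof}
(i) If $\fh=\fv$, then $\cS=\{\tau\ge0\}$, and $S=\Sigma=\{\tau>0\}$ by Lemma~\ref{lem:int}. For each $L$ the compact set $\{\tau=1,\ \|\cdot\|\le L\}$ lies in some $S_M$. By dilation, every $L$-Lipschitz section satisfies the hypothesis of Lemma~\ref{lem:interp}. If $\fh\ne\fv$, there is $g\notin\cS$ with $\tau(g)>0$. The section with the two values $0$ and $g$ has no Lipschitz extension.

(ii) The section in Proposition~\ref{prop:cantor} is Lipschitz, and no two of its points lie on a Lipschitz section over an interval. An open subset of $\R$ has countably many components.

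(iii) Let $\Phi$ be a Lipschitz section over $B$. Since $\G$ is complete and geodesic, $\Phi$ extends to a Lipschitz curve on $\R$, which need not be a section. By Pansu's theorem \cite{Pa}, for almost every $t\in B$ there is $v\in V_1$ such that
\[
\delta_{1/(t'-t)}\big(\Phi(t)^{-1}\Phi(t')\big)\to\exp v\qquad\text{as }t'\downarrow t.
\]
All but countably many $t\in B$ are limits of points of $B$ from the right, and for these $v\in e+P$. By Lemma~\ref{lem:int}, almost every $t\in B$ thus belongs, for some integer $M$, to
\[
B_M:=\{t\in B:\Phi(t)^{-1}\Phi(t')\in S_M\text{ for all }t'\in B\cap(t,t+1/M)\}.
\]
Cut $B_M$ into countably many pieces of diameter less than $1/M$ and apply Lemma~\ref{lem:interp} to each piece.
\end{proof}

\section{Engel-type quotients}

The following lemma is the main tool of the paper.

\begin{lemma}\label{lem:convex}
There is $\mu\in\fg^*$, vanishing on $\fh^{(1)}$, such that $\beta:=\mu\circ Q$ is a positive semidefinite symmetric form on $\fh$ with kernel $\fn$. Consequently,
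\begin{equation}\label{eq:rule}
\xi_1,\dots,\xi_l\in\fh\ \text{ and }\ \sum_iQ(\xi_i)\in\fh^{(1)}\quad\Longrightarrow\quad\xi_1,\dots,\xi_l\in\fn.
\end{equation}
\end{lemma}

\begin{proof}
We work in $\fg/\fh$ with a Euclidean norm. The closed convex cone $\fw/\fh$ contains no line, so there is a linear function $\ell$ with $\ell\ge2|\cdot|$ on it. The orbit $O$ of $e$ under $\Ad(\exp\fh)$ lies in this cone. It is closed, being an orbit of a connected unipotent group \cite[Theorem 3.1.4]{CG}. Hence $F:=\ell-|\cdot|$, which is at least $|\cdot|$ on $O$, attains its minimum on $O$ at some point $\Ad_he$. Composing $\ell$ and the norm with $\Ad_h$, we may assume that this point is $e$.

Let $\mu$ be the differential of $F$ at $e$, viewed as an element of $\fg^*$ that vanishes on $\fh$. For $\xi\in\fh$ the function $t\mapsto F(\Ad_{\exp t\xi}e)$ has a minimum at $0$. Its first two derivatives give
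\[
\mu(D\xi)=0,\qquad \mu(Q(\xi))\ge|(D\xi)^\perp|^2/|e|,
\]
where $\perp$ denotes the component orthogonal to $e$ in $\fg/\fh$. Since $D\xi\in\fv$, this component vanishes only if $D\xi\in\fh$. Finally, for $\xi,\eta\in\fh$ we have $Q(\xi,\eta)-Q(\eta,\xi)=-D[\xi,\eta]\in\fh^{(1)}$, and $Q(\xi,\eta)\in\fh$ if $\eta\in\fn$.
\end{proof}

\begin{definition}[Obstructions]
An \emph{obstruction of order $k$} is a covector $\lambda\in V_{2k+1}^*$, extended by zero to the other layers, such that
\begin{itemize}
\item[(O1)] $\lambda$ vanishes on $[V_1,[\fv,\fv]]$;
\item[(O2)] the form $\lambda\circ Q$ on $\fv_k$, which is symmetric by (O1), is positive semidefinite and nonzero;
\item[(O3)] $\lambda(D^{k+1}\xi)=0$ for every $\xi\in\fv_k$ in the kernel of this form.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:quot}
If there is an obstruction of order $k$, then for some $n$ there is a quotient map $\pi:\fg\to\fe_{n,k}$ with $\pi(P)=\Span\{Y^1_1,\dots,Y^1_n\}$. If there is such a map, then $e$ is wild.
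\end{lemma}

\begin{proof}
Let $\omega(\xi,\eta):=\lambda([\xi,\eta])$ on $\fv$. By (O1), $\lambda$ vanishes on $[\fg,[\fv,\fv]]$. So $[\fv,\fv]\subseteq\ker\omega$ and $\omega(D\xi,\eta)=-\omega(\xi,D\eta)$. For $Y,Y'\in P$ put $b(Y,Y'):=\lambda(Q(D^{k-1}Y,D^{k-1}Y'))$. By (O2) and \eqref{eq:layers}, $b$ is positive semidefinite and nonzero, and
\begin{equation}\label{eq:omega}
\omega(D^{j-1}Y,D^{2k-j}Y')=(-1)^{k-j+1}b(Y,Y'),\qquad1\le j\le2k.
\end{equation}
For $v=e+Y_0$ with $Y_0\in P$ we get
\[
\lambda([v,D^{2k-1}Y])=\lambda(D^{2k}Y)+(-1)^kb(Y_0,Y).
\]
By (O3) we can choose $Y_0$ so that this vanishes for all $Y\in P$. Then $\lambda([v,\fv])=0$.

Let $F_1,\dots,F_n$ be a $b$-orthonormal basis of a complement of $\ker b$ in $P$. Define $\pi(v):=X$ and
\[
\pi(\xi):=\sum_ib(Y,F_i)Y_i^j\qquad\text{for }\xi\in D^{j-1}Y+[\fv,\fv]_j,\quad j\le2k.
\]
This is well defined by \eqref{eq:omega}. Put $\pi:=(-1)^{k+1}\lambda(\cdot)Z$ on $V_{2k+1}$ and $\pi:=0$ on higher layers. Then $\pi$ preserves brackets within $\fv$ by \eqref{eq:omega}. It preserves brackets with $v$ because $\ad_v\equiv D$ modulo $[\fv,\fv]$ on $\fv$ and $\lambda([v,\fv])=0$.

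For the second claim, compose $\pi$ with the automorphism that multiplies the $j$-th layer by $c^j$, for a suitable $c\ne0$. We may then assume $\pi(v)=X$ for some $v\in e+P$. The algebra $\fe_{n,k}$ is represented by the vector fields
\[
X=\sum_i\sum_{j<2k}x_i^j\,\partial_{x_i^{j+1}}+\frac12\sum_i(x_i^k)^2\,\partial_w,\qquad Z=(-1)^{k+1}\partial_w,
\]
with $Y_i^j=(-1)^{j-1}\partial_{x_i^j}$ for $j\le k$, and $Y_i^j=(-1)^{j-1}\partial_{x_i^j}+(-1)^kx_i^{2k+1-j}\partial_w$ for $j>k$. Choose $\xi\in\fg$ acting as $\partial_w$. Since $\exp v$ fixes the origin, Remark~\ref{rem:mono} gives $\exp(v)\exp(-t\xi)\notin\cS$ for all $t>0$. So $\exp v\notin\Sigma$, and Theorem~\ref{thm:crit}(ii) applies.
\end{proof}

\begin{lemma}\label{lem:k}
Suppose that $e$ is not tame, and let $k$ be the least degree with $\fn_k\ne\fh_k$. Then:
\begin{itemize}
\item[(i)] $\fv_j=\fh_j$ for $j\le k$, $[\fv,\fv]_{k+1}\subseteq\fh$, and $V_{k+1}\not\subseteq\fh$;
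\item[(ii)] $[V_1,[\fv,\fv]_{2k}]\subseteq\fh^{(k)}$;
\item[(iii)] either there is an obstruction of order $k$, or there are $\xi_1,\dots,\xi_l\in\fv_k\setminus\fn$, $l\ge1$, with $\sum_iQ(\xi_i)\in\fh^{(k)}$. For $k=1$ the first case occurs.
\end{itemize}
\end{lemma}

\begin{proof}
The degree $k$ exists because $\fh\neq\fv$. Item (i) follows from \eqref{eq:layers} and the definition of $k$.

In particular $D^iP\subseteq\fh$ for $i<k$, so \eqref{eq:leibniz} gives $[P,\fh^{(j)}]\subseteq\fh^{(j)}$ for $j<k$. By \eqref{eq:layers} and induction on $j=0,\dots,k-1$, both $\fv_{k+j}$ and $[\fv,\fv]_{k+j+1}$ lie in $\fh^{(j)}$. Taking $j=k-1$ proves (ii).

For (iii), let $\xi$ range over the unit sphere of a complement of $\fn_k$ in $\fv_k$. The convex hull of the vectors $Q(\xi)$ is compact. If it meets $\fh^{(k)}$, we are in the second case. Otherwise some $\lambda\in V_{2k+1}^*$ vanishes on $\fh^{(k)}$ and is positive on the hull. It satisfies (O1) by (ii). The form $\lambda\circ Q$ is positive semidefinite with kernel $\fn_k$, and $D^{k+1}\fn_k\subseteq\fh^{(k)}$. So $\lambda$ is an obstruction. For $k=1$ the second case contradicts \eqref{eq:rule}.
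\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Items (i) and (iv) are equivalent by Theorem~\ref{thm:crit}(i), and (i) implies (ii). If $\pi:\fg\to\fe_{n,1}$ is a quotient map, a direction orthogonal to the hyperplane $V_1\cap\pi^{-1}(\Span\{Y_i^1\})$ is wild by Lemma~\ref{lem:quot}. So (ii) implies (iii).

Finally, let $e$ be a direction that is not tame, and let $k$ be as in Lemma~\ref{lem:k}. If $k=1$, Lemmas~\ref{lem:k} and~\ref{lem:quot} give a quotient $\fe_{n,1}$. If $k\ge2$, Lemma~\ref{lem:k}(i) shows that the ideal $[\fv,\fv]$ does not contain $V_{k+1}$, so it does not contain $V_3$. Take a nonzero $\lambda\in V_3^*$ vanishing on $[\fv,\fv]_3$. Define $\pi:\fg\to\fe_{1,1}$ by $\pi(e):=Y_1^1$ and
\[
\pi(\xi):=\lambda(D^2\xi)X\ \text{ on }P,\qquad\pi(\xi):=-\lambda(D\xi)Y_1^2\ \text{ on }V_2,\qquad\pi(\xi):=\lambda(\xi)Z\ \text{ on }V_3,
\]
and by zero on higher layers. It kills $[\fv,\fv]$, maps $\fv$ onto the abelian subalgebra $\Span\{X,Y_1^2,Z\}$, and intertwines $D$ with $\ad_{Y_1^1}$. So it is a quotient map.
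\end{proof}

\section{Groups of rank two or of step at most ten}

By Lemma~\ref{lem:quot}, Theorem~\ref{thm:B} follows from the next two propositions.

\begin{proposition}
Let $\G$ have rank $2$. If $\fv$ is abelian, then $e$ is tame. Otherwise there is an obstruction.
\end{proposition}

\begin{proof}
If $\fv$ is abelian, then $Q=0$ on $\fh$. So $\fn=\fh$ by \eqref{eq:rule}, and $\fh=\fv$.

Otherwise write $P=\R Y$, and let $l$ be the least degree with $[\fv,\fv]_l\ne0$. Then $\fv_j=\R D^{j-1}Y$ for $j<l$. Applying $D$ to the vanishing brackets of degree $l-1$ gives
\[
[D^iY,D^{l-2-i}Y]=(-1)^i[Y,D^{l-2}Y],\qquad0\le i\le l-2.
\]
All these brackets are therefore nonzero, and taking $i=l-2$ shows that $l=2k+1$ is odd. Any $\lambda\in V_l^*$ with $\lambda(Q(D^{k-1}Y))>0$ is an obstruction.
\end{proof}

\begin{proposition}
If $\G$ has step at most $10$ and $e$ is not tame, then there is an obstruction.
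\end{proposition}

\begin{proof}
Suppose there is none. Let $k\le m$ be the least and the greatest degree in which $\fn$ and $\fh$ differ. By Lemma~\ref{lem:k}, $k\ge2$, so $P\subseteq\fn$.

\smallskip\noindent\emph{Step 1: reductions.} The subspace $\fn_m\oplus\bigoplus_{j>m}\fh_j$ is stable under $D$ and $\ad P$, so it is an ideal contained in $\fh$. In the quotient by this ideal, $\cS$, $\fw$, $\fh$ and $\fn$ are replaced by their images, and obstructions pull back. So we may assume
\begin{equation}\label{eq:top}
\fn_m=0,\qquad\fh_j=0\quad\text{for }j>m.
\end{equation}
Take $\mu$ and $\beta$ from Lemma~\ref{lem:convex}, and write $|\xi|^2:=\beta(\xi,\xi)$. Since $\beta\ne0$ on $\fh_m$, we have $V_{2m+1}\ne0$, so $m\le4$.

By Lemma~\ref{lem:k}(iii) there are $\xi_i\in\fv_k\setminus\fn$ such that
\[
\Theta:=\sum_iQ(\xi_i)\in\sum_{j=0}^kD^j\fh_{2k+1-j}.
\]
By \eqref{eq:rule}, $\Theta\notin\fh^{(1)}$. In view of \eqref{eq:top} this excludes $k=m$. So $(k,m)$ is $(2,3)$, $(3,4)$ or $(2,4)$, and in each case
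\begin{equation}\label{eq:rel}
\Theta\equiv D^k\zeta\pmod{\fh^{(1)}}\qquad\text{for some }\zeta\in\fh_{k+1}.
\end{equation}
Here $\zeta\notin\fn$, for otherwise $D^2\zeta\in\fh^{(1)}$ if $k=2$, and $\zeta=0$ if $k=3$. We shall prove that $|\zeta|=0$, which is a contradiction.

For $\eta\in\fn$, the operator $\ad_\eta$ preserves $\fh$ and $\fh^{(1)}$, and
\begin{equation}\label{eq:equiv}
[\eta,Q(\xi,\xi')]\equiv Q([\eta,\xi],\xi')+Q(\xi,[\eta,\xi'])\pmod\fh\qquad\text{for }\xi,\xi'\in\fh.
\end{equation}

\smallskip\noindent\emph{Step 2: the space $\fh_{k+1}$.} Put $q(Y):=[Y,D^{k-1}Y]\in\fh_{k+1}$ for $Y\in P$, and $\fp:=\{\eta\in V_2:D^{k-1}\eta\in\fh\}$. We claim that
\begin{equation}\label{eq:span}
\fh_{k+1}=\Span q(P)+D^{k-1}\fp+\fn_{k+1},
\end{equation}
and that there is a basis $(E_\alpha)$ of $P$ with
\begin{equation}\label{eq:harm}
\sum_\alpha q(E_\alpha)\in D^{k-1}\fp+\fn_{k+1}.
\end{equation}

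Let $R:=DV_2+[P,[P,P]]$. Since $[Y,DY']-[Y',DY]=D[Y,Y']$, the layer $V_3$ is spanned by $R$ and the vectors $[Y,DY]$. Every $\lambda\in V_3^*$ vanishing on $R$ satisfies (O1) and (O3). So the linear space of the corresponding forms $\lambda\circ Q$ on $P$ contains no nonzero positive semidefinite form. By separation it is annihilated by a positive definite tensor $\sum_\alpha E_\alpha\otimes E_\alpha$. This means that $\sum_\alpha[E_\alpha,DE_\alpha]\in R$.

For $k=2$ both claims follow, because $[P,[P,P]]\subseteq\fn$. For $k=3$ we have $V_2\subseteq\fn$. Hence $D[P,[P,P]]\subseteq\fn$, and $V_4=DV_3+\fn_4$ by the identity $[Y,D\eta]=D[Y,\eta]-[DY,\eta]$ for $\eta\in V_2$. Since $q(Y)=D[Y,DY]$, it suffices to apply $D$ to the two statements about $V_3$.

\smallskip\noindent\emph{Step 3: conclusion, assuming that}
\begin{equation}\label{eq:star}
[\fp,\xi_i]=0,\qquad[Y,[Y,\xi_i]]=0\ \text{ for }Y\in P,\qquad[\fh,\zeta]=0.
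\end{equation}
If $m=k+1$, this assumption follows from \eqref{eq:top}.

For $\eta\in P\cup\fp$ we have $D^i\eta\in\fh$ for $i<k$, so \eqref{eq:leibniz} gives $[\eta,D^k\zeta]=(-1)^kQ(\zeta,D^{k-1}\eta)$. Apply $\mu\circ\ad_\eta$ with $\eta\in\fp$, and then $\mu\circ\ad_Y^2$ with $Y\in P$, to \eqref{eq:rel}. By \eqref{eq:equiv} and \eqref{eq:star} we obtain
\[
\beta(\zeta,D^{k-1}\eta)=0,\qquad2\sum_i|[Y,\xi_i]|^2=(-1)^k\beta(\zeta,q(Y)).
\]
Sum the second identity over $Y=E_\alpha$. By \eqref{eq:harm} and the first identity, the sum is zero. So $|[Y,\xi_i]|=0$, and hence $\beta(\zeta,q(Y))=0$, for every $Y\in P$. Now \eqref{eq:span} gives $|\zeta|=0$.

It remains to prove \eqref{eq:star} when $(k,m)=(2,4)$. In this case $\fp=\fn_2$ and $V_2=\fh_2$, and $\beta$ is a scalar product on $\fh_4$.

\smallskip\noindent\emph{Step 4: $[\fn_2,V_2]=0$.} Suppose $\eta\in\fn_2$ and $[\eta,V_2]\ne0$. We show that $\lambda:=\mu\circ\ad_\eta^2$ on $V_5$ is an obstruction of order 2. Put $\rho:=D\eta\in\fh_3$. By \eqref{eq:top}, $\Ad_{\exp t\eta}e=e-t\rho$, and $\rho$ commutes with $\fh_j$ for $j\geq2$.

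If $\xi\in\fh_3+\fh_4$, then $[\eta,\xi]=0$ and $\Ad_{\exp t\eta}D^j\xi=(D-t\ad_\rho)^j\xi$ is affine in $t$ for $j\le2$. So $\lambda$ vanishes on $\fh^{(2)}\cap V_5$, and (O1) follows from Lemma~\ref{lem:k}(ii). For $\xi\in V_2$, \eqref{eq:equiv} gives $\lambda(Q(\xi))=2|[\eta,\xi]|^2$, which proves (O2).

For (O3), let $\xi\in V_2$ satisfy $[\eta,\xi]=0$. The coefficient of $t^2$ in $\Ad_{\exp t\eta}D^3\xi=(D-t\ad_\rho)^3\xi$ is $\ad_\rho^2D\xi=-[\xi,Q(\rho)]$. It suffices to show that this vector lies in $\fh$.

Since $s\le10$, the polynomial $t\mapsto\Ad_{\exp t\rho}e\in\fw$ has degree at most 3. Letting $t\to\pm\infty$ shows first that its cubic coefficient lies in $\fh$, and then that $Q(\rho)\in\fw$. Again since $s\le10$,
\[
\Ad_{\exp t\xi}Q(\rho)=Q(\rho)+t[\xi,Q(\rho)].
\]
This lies in $\fw$ for all $t\in\R$, so $[\xi,Q(\rho)]\in\fh$.

\smallskip\noindent\emph{Step 5: the rest of \eqref{eq:star}.} For $h\in\exp\fn$ write $\Ad_he=e+c$ with $c\in\fh$. Applying $\mu\circ\Ad_h$ to \eqref{eq:rel} gives
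\[
\sum_i|\Ad_h\xi_i|^2=\mu(D^2\Ad_h\zeta)-\beta(c,\Ad_h\zeta).
\]
Take $h=\exp(tY)\exp(r\sigma)$ with $Y\in P$ and $\sigma\in\fn_3$. By \eqref{eq:top},
\begin{gather*}
c=-tDY-\tfrac{t^2}2q(Y)-\tfrac{t^3}6[Y,q(Y)]-rD\sigma,\\
\Ad_h\zeta=\zeta+t[Y,\zeta],\qquad\Ad_h\xi_i=\xi_i+t[Y,\xi_i]+\tfrac{t^2}2[Y,[Y,\xi_i]].
\end{gather*}
Comparing the coefficients of $rt$ and of $t^4$, we find
\begin{equation}\label{eq:quartic}
[Y,\zeta]\perp D\fn_3,\qquad\frac14\sum_i|[Y,[Y,\xi_i]]|^2=\frac16\beta\big([Y,q(Y)],[Y,\zeta]\big).
\end{equation}

Let $\Pi$ be the orthogonal projection of $\fh_4$ onto $(D\fn_3)^\perp$. For $\eta\in\fn_2$, Step 4 gives $[Y,D\eta]=D[Y,\eta]\in D\fn_3$. Also $[Y,\fn_3]\subseteq\fn_4=0$. So $\Pi\circ\ad_Y$ vanishes on $D\fn_2+\fn_3$.

It follows that $\Pi[Y,[Y',DY'']]$ is symmetric in $Y',Y''$. By Step 4 it is also symmetric in $Y,Y'$. Hence the cubic polynomial $p(Y):=\Pi[Y,q(Y)]$ satisfies $\partial_F^2p(Y)=6\,\Pi[Y,q(F)]$ for $F\in P$. Give $P$ the scalar product for which $(E_\alpha)$ is orthonormal. By \eqref{eq:harm}, $p$ is harmonic.

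By \eqref{eq:span} we can write $\zeta\equiv\sum_jc_jq(F_j)$ modulo $D\fn_2+\fn_3$. With $A:=\sum_jc_j\partial_{F_j}^2$, \eqref{eq:quartic} becomes
\[
6[Y,\zeta]=Ap(Y),\qquad9\sum_i|[Y,[Y,\xi_i]]|^2=\beta(p(Y),Ap(Y)).
\]
Let $\gamma$ be the standard Gaussian measure on $P$. A homogeneous harmonic polynomial is orthogonal in $L^2(\gamma)$ to all polynomials of lower degree. So the right side of the second identity has mean zero, and both sides vanish identically. In particular $[Y,[Y,\xi_i]]=0$.

The same orthogonality and two integrations by parts give $\int\langle F,Y\rangle^2\ell\,p\,d\gamma=\int\ell\,\partial_F^2p\,d\gamma$ for every linear function $\ell$. Therefore
\[
0=\int\sum_jc_j\langle F_j,Y\rangle^2\,\beta(p,Ap)\,d\gamma=\int|Ap|^2\,d\gamma.
\]
Thus $[P,\zeta]=0$, and $[\fh,\zeta]=0$ by \eqref{eq:top}. This proves \eqref{eq:star}.
\end{proof}

\begin{remark}
In the Engel group, let $[X_1,X_2]=X_3$ and $[X_1,X_3]=X_4$, with $X_1,X_2$ orthonormal. Then $\fv$ is abelian only for $e=\pm X_1$. These two directions are tame and all the others are wild, not only the abnormal direction $X_2$ treated in \cite{AM}.
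\end{remark}

\section{Construction of a direction that is neither tame nor wild}

Consider coordinates $(t,z,a,y,w)\in\R\times\mathbb C\times\R\times\R^5\times\R$ with weights $1,1,2,5,11$. Write $z=x_1+ix_2$ and $r:=|z|^2$, and identify $\R^5$ with $\R\times\mathbb C\times\mathbb C$, with its real scalar product. Define
\[
f=(f_1,f_2,f_3):=\big(4a^2-r^2,\ z^2(3a-ir),\ z^4-t^4\big)\in\R^5
\]
and the vector fields
\[
X:=\partial_t+f\cdot\partial_y+\tfrac12|y|^2\partial_w,\qquad Y_1:=\partial_{x_1},\quad Y_2:=\partial_{x_2},\quad Y_3:=x_1\partial_a,\quad Y_4:=x_2\partial_a.
\]
Each of them lowers weights by one. So they generate a stratified algebra $\fg$ of complete vector fields, with $V_{11}\subseteq\R\partial_w$ and $V_{12}=0$. Let $\G$ be its Carnot group. Declare $X,Y_1,\dots,Y_4$ orthonormal and take $e:=X$.

For a polynomial map $g(z,a)\in\R^5$ put $U_g:=g\cdot\partial_y$. For $Y\in P$ and a polynomial $p(t,z,a,y)$ we have
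\begin{equation}\label{eq:br}
\begin{gathered}
{}[Y,X]=U_{Yf},\qquad[Y,U_g]=U_{Yg},\qquad[U_g,X]=\langle g,y\rangle\partial_w,\qquad Q(U_g)=|g|^2\partial_w,\\
[Y,p\,\partial_w]=(Yp)\partial_w,\qquad[X,p\,\partial_w]=(Xp)\partial_w,\qquad X\langle g,y\rangle=\langle g,f\rangle.
\end{gathered}
\end{equation}
For $0\le j\le3$ let $\mathcal U_j$ be the span of the maps $Y_{i_1}\cdots Y_{i_{4-j}}f$. They do not depend on $t$ and are homogeneous of weight $j$. Put $\mathcal U:=\bigoplus_j\mathcal U_j$.

The five real components of $f|_{t=0}$ are linearly independent, and a polynomial in $(z,a)$ killed by all the $Y_i$ is constant. Hence $\mathcal U_0=\R^5$. By \eqref{eq:br}, $\partial_w\in\fg$, so $\G$ has rank 5 and step 11. By Remark~\ref{rem:mono}, $\exp(-\partial_w)\notin\cS$, so \emph{$e$ is not tame}.

Next let $(E_\alpha)$ be the basis $Y_1-Y_4$, $Y_2+Y_3$, $Y_3$, $Y_4$ of $P$. With $\partial_\theta:=x_1\partial_{x_2}-x_2\partial_{x_1}$,
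\[
\mathcal L:=\sum_\alpha E_\alpha^2=\Delta_z+2\partial_\theta\partial_a+2r\partial_a^2.
\]
We compute $\mathcal Lf_1=-16r+16r=0$, $\mathcal Lf_2=-12iz^2+12iz^2=0$ and $\mathcal Lf_3=0$. So $\sum_\alpha Q(E_\alpha)=U_{\mathcal Lf}=0$. By \eqref{eq:rule} we get $P\subseteq\fn$, and then by \eqref{eq:br}
\begin{equation}\label{eq:U}
U_g\in\fh\qquad\text{for all }g\in\mathcal U.
\end{equation}

\begin{proposition}\label{prop:below}
The direction $e$ is tame in $\G':=\G/\exp(V_{11})$.
\end{proposition}

\begin{proof}
Let $\fh'\supseteq\fh$ be the preimage in $\fg$ of the edge of $\G'$. By \eqref{eq:rule} in $\G'$, if $\xi_i\in\fh'$ and $\sum_iQ(\xi_i)\in\fh'$, then $D\xi_i\in\fh'$.

Let $\mathcal R$ be the space of polynomials $p(t,z,a,y)$ with $p\,\partial_w\in\fh'$. It contains the constants and is stable under the $Y_i$. It is also stable under $X$, because $Q(p\,\partial_w)=0$. Put
\[
\sigma_j:=\sum_{i_1,\dots,i_{4-j}}|Y_{i_1}\cdots Y_{i_{4-j}}f|^2,\qquad0\le j\le3.
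\]
By \eqref{eq:br} and \eqref{eq:U},
\begin{equation}\label{eq:chain}
\sigma_j\in\mathcal R\quad\Longrightarrow\quad\langle g,y\rangle\in\mathcal R\ \text{ and }\ \langle g,f\rangle\in\mathcal R\quad\text{for all }g\in\mathcal U_j.
\end{equation}
Rotations of $z$ act orthogonally on $(Y_1,\dots,Y_4)$ and on the components of $f|_{t=0}$. So $\sigma_j$ is a homogeneous polynomial of degree $j$ in $(a,r)$. We show in turn that each $\sigma_j$ lies in $\mathcal R$.

The polynomial $\sigma_0$ is constant, so \eqref{eq:chain} gives $f_1\in\mathcal R$. Then $Y_1Y_3f_1=8a$ and $(Y_3^2+Y_4^2)f_1=8r$ lie in $\mathcal R$. Hence $\sigma_1\in\mathcal R$.

The space $\mathcal U_1$ contains $Y_1Y_3^2f=(16x_1,0,0)$ and $Y_2Y_4^2f=(16x_2,0,0)$. So $x_1f_1,x_2f_1\in\mathcal R$, and $\mathcal R$ contains
\[
Y_1(x_1f_1)+Y_2(x_2f_1)=2f_1-4r^2,\qquad Y_3(x_1f_1)+Y_4(x_2f_1)=8ar.
\]
Therefore $a^2,ar,r^2\in\mathcal R$, and $\sigma_2\in\mathcal R$.

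The space $\mathcal U_2$ contains $(Y_3^2+Y_4^2)f=(8r,0,0)$ and $(Y_3Y_2-Y_4Y_1)f=(0,6iz^2,0)$. Their scalar products with $f$ are $32a^2r-8r^3$ and $-6r^3$. So $a^2r,r^3\in\mathcal R$. Hence $\sigma_3=136a^2r+77r^3$ lies in $\mathcal R$.

By \eqref{eq:br} and \eqref{eq:chain}, the subspace $P+\R\partial_a+\{U_g:g\in\mathcal U\}+\mathcal R\,\partial_w$ of $\fh'$ is stable under $D$ and $\ad P$. It therefore contains $\fv$, and Theorem~\ref{thm:crit}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We have seen that $e$ is not tame in $\G$. By Theorem~\ref{thm:crit}(iii) it remains to prove that $\exp v\in\Sigma$ for every $v\in e+P$.

Let $\gamma$ be the integral curve of $v$ through the origin. By homogeneity, $f(\gamma(t))=t^4g$ with $g:=f(\gamma(1))\in\mathcal U_0$. The map $f$ has no zeros on $\{t=1\}$, since $f_2\ne0$ if $z\ne0$, and $f_3=-1$ if $z=0$. So $g\ne0$, and \eqref{eq:br} gives
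\[
\ad_v^6U_g=-\big(v^4\langle g,f\rangle\big)\partial_w=-24|g|^2\partial_w\ne0.
\]
Put $A(t):=\Ad_{\exp tv}U_g$ and $b_j:=(-1)^j\binom6j$. The polynomial $A$ has degree 6, so $\sum_{j=0}^6b_jA(j/6)=c\,\partial_w$ with $c\ne0$. Moreover $A(t)\in U_g+V_6+\dots+V_{11}$ with $U_g\in V_5$, so all the brackets $[A(t),A(t')]$ lie in $V_{11}$. By the Baker--Campbell--Hausdorff formula there is $c'\in\R$ such that, for all $\varepsilon\in\R$,
\[
\exp(\varepsilon b_0U_g)\prod_{j=1}^6\big(\exp(v/6)\exp(\varepsilon b_jU_g)\big)
=\Big(\prod_{j=0}^6\exp(\varepsilon b_jA(j/6))\Big)\exp v
=\exp\big(v+(c\varepsilon+c'\varepsilon^2)\partial_w\big).
\]
The left side lies in $\cS$ by \eqref{eq:U}. So $\exp(v+\kappa\partial_w)\in\cS$ for all sufficiently small $\kappa$, of either sign.

Choose $u\in\Sigma$ with $\tau(u)<1$. By Proposition~\ref{prop:below} and Theorem~\ref{thm:crit}(i), the image of $u^{-1}\exp v$ in $\G'$ is the endpoint of a Lipschitz section. Lift that section horizontally to $\G$ and multiply its endpoint on the left by $u$. This gives $\kappa_0\in\R$ with $\exp(v+\kappa_0\partial_w)\in\Sigma$.

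For small $\rho>0$, invariance under dilations now yields
\[
\exp v=\exp\big(\rho v+\rho^{11}\kappa_0\partial_w\big)\exp\big((1-\rho)v-\rho^{11}\kappa_0\partial_w\big)\in\Sigma\cS\subseteq\Sigma.\qedhere
\]
\end{proof}

\end{document}
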